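\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
\newcommand{\defi}[1]{\textsf{\textit{#1}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
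\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title{Exotic levels and the good reduction of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact open subgroups of $\SL_2$ over a $p$-adic field that fix no nonzero vector in any discrete series representation. Besides the maximal ones, there are icosahedral groups for the residue field $\F_9$ and a family of unbounded depth in residue characteristic $2$. From this we determine the places of potentially good reduction of all but finitely many congruence Shimura curves, over all totally real fields and at arbitrary level. Good reduction at a prime dividing the level turns out to occur infinitely often.
\end{abstract}

\maketitle

\section{Introduction}

A modular or Shimura curve has good reduction away from its discriminant and its level, and one expects bad reduction at the remaining primes. Padurariu, Park, and Voight \cite{PPV} recently listed the exceptions among full Atkin--Lehner quotients of squarefree level over $\Q$. These are finite in number, and each is caused by the accidental vanishing of a space of newforms. In this paper we take up the general question: where does a Shimura curve of \emph{arbitrary} level, over an \emph{arbitrary} totally real field, have good reduction?

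In this generality the newforms can be absent for a local reason. Let $k$ be a finite extension of $\Q_p$, with ring of integers $\OO$, maximal ideal $\pp$, residue field $\F_q$, and absolute ramification index $e$. Adapting a term of \cite{PPV}, we call a compact open subgroup $H\subset\SL_2(k)$ \defi{lacking} if $\pi^H=0$ for every discrete series representation $\pi$ of $\SL_2(k)$. The \defi{maximal} subgroups, that is, the $\GL_2(k)$-conjugates of $\SL_2(\OO)$, are lacking. We call $H$ \defi{exotic} if it is $\GL_2(k)$-conjugate to one of the following groups.
\begin{enumerate}
\item[(E1)] For $q=9$: the preimage in $\SL_2(\OO)$ of a subgroup $\SL_2(\F_5)\subset\SL_2(\F_9)$.
\item[(E2)] For $p=2$, an odd integer $j$ with $1\le j\le e$ and $(q,j)\ne(2,1)$, and a uniformizer $\varpi$: the group
\[
H_j(\varpi):=\{g\in\SL_2(\OO): Q\circ g\equiv Q+\varpi\ell^2 \ (\mathrm{mod}\ \pp^j)\text{ for some linear form $\ell$ over $\OO$}\},
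\]
where $Q$ is the norm form of the unramified quadratic extension of $k$.
\end{enumerate}
The group $H_1(\varpi)$ is the preimage of the normalizer of a nonsplit Cartan subgroup of $\SL_2(\F_q)$. Our first result is that this list is complete.

\begin{theorem}\label{thm:local}
A compact open subgroup of $\SL_2(k)$ is lacking if and only if it is maximal or exotic.
\end{theorem}

We prove Theorem~\ref{thm:local} in Section~\ref{sec:local}, starting from the Plancherel formula. The groups (E2) come from the inseparable isogeny $\mathrm{SO}_3\to\mathrm{Sp}_2$ in characteristic $2$, which is a known source of unusual compact subgroups; compare Pink \cite{Pink}.

Now let $F\subset\R$ be a totally real field, and let $B$ be a quaternion algebra over $F$ that is split at the given real place and ramified at the others. For a compact open subgroup $U$ of the finite adelic norm one group $\widehat B^1$, let $\Gamma(U)$ be the image of $B^1\cap U$ in $\PSL_2(\R)$. A \defi{congruence group} is a Fuchsian group $\Gamma$ containing some $\Gamma(U)$; this includes all extensions by Atkin--Lehner involutions. The associated smooth projective curve $X_\Gamma$ is defined over $\overline\Q\subset\C$. We speak of good reduction at finite places of $\overline\Q$, so over a number field we mean \emph{potentially} good reduction. (The curves of \cite{PPV} are semistable, so for them there is no difference.) The \defi{level} of $\Gamma$ at a prime $\pp$ of $F$ is the largest compact open $H\subset B^1_\pp$ such that $\Gamma\supset\Gamma(HU^\pp)$ for some $U^\pp$ away from $\pp$. We say that $\pp$ is \defi{gained} if $X_\Gamma$ has good reduction at a place above $\pp$, although $B$ is ramified at $\pp$ or the level at $\pp$ is not maximal.

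The following example shows what exotic levels do. Let $F=\Q(\sqrt5)$ and $\pp=(3)$, so that $q=9$. Let $X$ be a Shimura curve of genus $g$, with $B$ split at $\pp$, with maximal level at $\pp$, and with small level elsewhere. The level (E1) defines an \'etale cover $Y\to X$ of degree $6$. One component of the reduction of $Y$ is an Igusa curve, a double cover of the reduction of $X$ branched at its $8(g-1)$ supersingular points. Since
\[
2(2g-2)+8(g-1)=6(2g-2),
\]
this component has the same genus as $Y$. So $Y$ has good reduction above $3$, however large $g$ is. Our second result says that all but finitely many gained primes come from exotic levels.

\begin{theorem}\label{thm:global}
Let $\Gamma$ be a congruence group, and let $v$ be a finite place of $\overline\Q$ above the prime $\pp$ of $F$. Then the following statements hold.
\begin{enumerate}
\item[(a)] If $B$ is split at $\pp$ and the level of $\Gamma$ at $\pp$ is maximal or exotic, then $X_\Gamma$ has good reduction at $v$.
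\item[(b)] The converse of \textup{(a)} holds unless $\Gamma$ lies in one of finitely many conjugacy classes in $\PSL_2(\R)$. This finite set does not depend on $F$, $B$, or $v$.
\end{enumerate}
\end{theorem}

Reading off when exotic levels exist, we obtain the following.

\begin{corollary}
A totally real field $F$ has infinitely many conjugacy classes of congruence groups with a gained prime if and only if $F$ has a prime of norm $9$, or a prime above $2$ with residue degree at least $2$ or ramification index at least $3$. All the other totally real fields, including $\Q$, have only finitely many in total.
\end{corollary}

Theorem~\ref{thm:global} is proved in Section~\ref{sec:global}. For maximal level, part (a) is due to Igusa, Morita, and Carayol; see \cite{Car1,KM}. Weinstein \cite{Wei} constructed semistable models of the Lubin--Tate tower for odd $p$, and Edixhoven--Parent \cite{EP} worked out the modular curves attached to maximal subgroups of $\GL_2(\F_p)$. He--Pappas--Rapoport \cite{HPR} classified the smooth local models of Shimura varieties at parahoric level, under tameness hypotheses. We borrow the word ``exotic'' from them, but our exotic levels are not parahoric. The uniformity in $F$ rests on the genus asymptotics of Fr\k{a}czyk--Raimbault \cite{FR}.

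Unlike \cite{PPV}, we do not list the finitely many exceptions. One step of our proof is a compactness argument, which gives no bound for them.

\section{Lacking subgroups}\label{sec:local}

In this section, we prove Theorem~\ref{thm:local}. Let $S_0=\SL_2(\OO)$, and for $i\ge1$ let $S_i$ be the kernel of reduction modulo $\pp^i$. After conjugating we may suppose that $H\subset S_0$, and we put $n(H)=[S_0:H]$. A compact group containing a lacking group is again lacking. Recall that the discrete series of $\SL_2(k)$ consists of the supercuspidal representations and the Steinberg representation. The latter has a nonzero $H$-fixed vector if and only if $H$ is not transitive on $\PP^1(k)$.

\subsection*{Plancherel formula}

For a character $\chi$ of $\OO^\times$, let $\cond(\chi)$ be its conductor exponent. Let $m_\chi(H)$ be the dimension of the $H$-fixed vectors in the principal series induced from any extension of $\chi$ to $k^\times$.

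\begin{proposition}\label{prop:plancherel}
We have
\[
n(H)=m_1(H)+\frac{q+1}{2}\sum_{\chi\ne1}m_\chi(H)\,q^{\cond(\chi)-1}+\sum_\pi d(\pi)\dim\pi^H,
\]
where $\pi$ runs over the discrete series and $d(\pi)>0$ is the formal degree.
\end{proposition}

\begin{proof}
Give $S_0$ volume $1$, and apply the Plancherel formula \cite{Wal} to $n(H)\mathbf 1_H$. The continuous part of the Plancherel measure is $C|\gamma(0,\chi)|^2\,d\chi$, where $C$ is a constant and $\gamma$ is Tate's gamma factor for an unramified additive character \cite{Sha}. Here $\chi$ runs over the unitary characters of $k^\times$, and $d\chi$ gives each circle of unramified twists mass $1$. For ramified $\chi$ we have $|\gamma(0,\chi)|^2=q^{\cond(\chi)}$. On the unramified circle we have $|\gamma(0,\chi)|^2=|1-z|^2/|1-z/q|^2$, whose mean is $2q/(q+1)$. Taking $H=S_0$ gives $C=(q+1)/(2q)$.
\end{proof}

Suppose that $H$ is transitive on $\PP^1(k)$. Let $A(H)\subset\OO^\times$ be the group of upper left entries of the upper triangular elements of $H$. By transitivity, it is the set of all eigenvalues in $k$ of elements of $H$. Let $\Lambda(H)=\{x:\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in H\}$. Then
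\begin{equation}\label{eq:index}
n(H)=[\OO^\times:A(H)]\,[\OO:\Lambda(H)],
\end{equation}
and $m_\chi(H)$ is $1$ or $0$ according as $\chi$ is or is not trivial on $A(H)$. For an open subgroup $A\subset\OO^\times$, define
\[
n^*(A):=1+\frac{q+1}{2}\sum_{\chi\neq1,\ \chi|_A=1}q^{\cond(\chi)-1}.
\]
This decreases strictly as $A$ grows. There are $q-2$ characters of conductor exponent $1$, and $(q-1)^2q^{i-2}$ of conductor exponent $i\ge2$, so
\begin{equation}\label{eq:nstar}
n^*(1+\pp^{r+1})=\tfrac12(q-1)q^{2r+1}\qquad(r\ge0).
\end{equation}
Proposition~\ref{prop:plancherel} now gives the following criterion.

\begin{corollary}\label{cor:criterion}
A lacking group is transitive on $\PP^1(k)$. If $H$ is transitive, then $n(H)\ge n^*(A(H))$, with equality if and only if $H$ is lacking.
\end{corollary}

\subsection*{Reduction modulo $\pp$}

\begin{lemma}\label{lem:modp}
The groups \textup{(E1)} are lacking. If $H\subsetneq S_0$ is any other lacking group, then $p=2$ and the image of $H$ in $\SL_2(\F_q)$ is the normalizer of a nonsplit torus.
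\end{lemma}

\begin{proof}
The group $\SL_2(\F_5)$ is transitive on $\PP^1(\F_9)$, with stabilizers of order $12$. So for (E1) we have $[\OO^\times:A(H)]=2$ and $n^*(A(H))=6=n(H)$.

Now let $H$ be lacking. Put $H'=HS_1$, and let $m=[\OO^\times:A(H')]$ and $\nu=[\OO:\Lambda(H')]$, so that $m\mid q-1$ and $\nu\mid q$. Corollary~\ref{cor:criterion} for $H'$ reads
\[
m(q+1-2\nu)=q-1.
\]
If $m=1$, then $\nu=1$ and $H'=S_0$. If $m\ge2$, then $(q+3)/4\le\nu\le q/2$. So either $\nu=q/2$ and $m=q-1$, or $\nu=q/3$ and $m=3(q-1)/(q+3)$; the latter forces $m=2$ and $q=9$. By Dickson's list of the subgroups of $\SL_2(\F_q)$, the image of $H$ is the normalizer of a nonsplit torus in the first case and $\SL_2(\F_5)$ in the second.

It remains to treat the case $H\ne H'$. The groups $A(H)$ and $A(H')$ have the same image in $\F_q^\times$. Indeed, the prime-to-$p$ part of $h\in H$ lies in $H$, and its eigenvalues are the Teichm\"uller lifts of those of $h\bmod\pp$. Hence $n(H)-n(H')=n^*(A(H))-n^*(A(H'))$ involves only characters with $\cond(\chi)\ge2$, and is divisible by $q(q+1)/2$. But $n(H)-n(H')=(p^s-1)m\nu$ with $s\ge1$. Comparing powers of $p$ gives $p=2$ and $\nu=q/2$, as required. (For $q=2$, the normalizer is all of $\SL_2(\F_2)$.)
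\end{proof}

This proves Theorem~\ref{thm:local} for odd $p$. For the rest of the section, let $p=2$.

\subsection*{The dyadic groups}

\begin{proposition}\label{prop:dyadic}
Let $j=2r+1\le e$. Then $H_j(\varpi)$ is a lacking subgroup of $S_0$ of index $\frac12(q-1)q^j$.
\end{proposition}

\begin{proof}
The ring $R=\OO/\pp^j=\F_q[\varpi]/(\varpi^j)$ has characteristic $2$. Its squares form a subring $R'$ of order $q^{r+1}$, and $R=R'\oplus\varpi R'$. The group $S_0$ permutes the forms $ax^2+xy+by^2$ over $R$, and it preserves the additive group of forms $\varpi\ell^2$. Classes modulo the latter correspond to pairs $(a,b)\in R'\times R'$, and $H_j(\varpi)$ is the stabilizer of the class of $Q$. Let $\mathcal Q$ be the set of classes that are anisotropic modulo $\pp$, meaning that $ab\bmod\pp$ has trace $1$ to $\F_2$. Then $\#\mathcal Q=\frac12(q-1)q\cdot q^{2r}$.

The matrix $\left(\begin{smallmatrix}\lambda&\mu\\0&\lambda^{-1}\end{smallmatrix}\right)$ acts on forms by
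\[
(a,b)\mapsto(a\lambda^2,\ a\mu^2+\mu\lambda^{-1}+b\lambda^{-2}).
\]
Starting from a class in $\mathcal Q$, we can use $\lambda$ to make $a=1$. By Hensel's lemma, $\mu^2+\mu$ takes every value in $R$ whose residue has trace $0$. So the upper triangular group is transitive on $\mathcal Q$. It follows that $H=H_j(\varpi)$ has index $\#\mathcal Q$ and is transitive on $\PP^1(k)$. If the matrix above fixes a class in $\mathcal Q$, then $\lambda^2=1$ in $R$. Hence $A(H)\subset1+\pp^{r+1}$, and \eqref{eq:nstar} gives $n^*(A(H))\ge n(H)$. Now apply Corollary~\ref{cor:criterion}.
\end{proof}

\subsection*{Completing the classification}

Let $E/k$ be the unramified quadratic extension, and identify $(\OO^2,Q)$ with $(\OO_E,\Nm)$. Then $S_0$ consists of the maps $g=(\alpha,\beta)\colon z\mapsto\alpha z+\beta\bar z$ with $\alpha,\beta\in\OO_E$ and $\Nm\alpha-\Nm\beta=1$. Let $T$ be the torus $\beta=0$. Since the norm maps $1+\pp^i\OO_E$ onto $1+\pp^i$, for $i\ge1$ we have
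\begin{equation}\label{eq:TS}
g\in TS_i\iff\ord\beta\ge i.
\end{equation}
Put $c(g)=\alpha\beta$. For $g'=(\alpha',\beta')$, multiplying out gives
\begin{equation}\label{eq:cocycle}
c(gg')=(1+2\Nm\beta')\,c(g)+\alpha^2c(g')+\beta^2\,\overline{c(g')}.
\end{equation}
We also have $Q(g^{-1}z)\equiv Q(z)+\tr(\overline{c(g)}z^2)$ and $\tr(yz)^2\equiv\tr(y^2z^2)$ modulo $2$. Hence, for odd $j\le e$,
\begin{equation}\label{eq:Hj}
H_j(\varpi)=\{g\in S_0:c(g)\equiv\varpi y^2\ (\mathrm{mod}\ \pp^j)\text{ for some }y\in\OO_E\}.
\end{equation}

Fix a uniformizer $\varpi_0$ of $k$. For $i\ge1$, identify $S_i/S_{i+1}$ with $\F_q\oplus\F_{q^2}$ by $(1+\varpi_0^ia,\varpi_0^ib)\mapsto(a,b)$. Let $W_i$ be the image of $H\cap S_i$. An element $\zeta\in T$ of order $q+1$ acts by $(a,b)\mapsto(a,\zeta^2b)$, and $\zeta^2$ generates $\F_{q^2}$ over $\F_2$. So if $\zeta\in H$, then $W_i=W_i'\oplus W_i''$ with $W_i'\subset\F_q$ and with $W_i''$ equal to $0$ or $\F_{q^2}$.

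From now on, $H$ is a lacking group whose image modulo $\pp$ is the normalizer of a nonsplit torus.

\begin{lemma}\label{lem:torus}
After conjugation by $\GL_2(\OO)$, the group $H$ contains $T$ and an element $w=(0,\beta_0)$.
\end{lemma}

\begin{proof}
The group $H$ has an element of order $q+1$, and after conjugating we may take it to be $\zeta\in T$. Suppose that $W_i'\ne\F_q$ for some $i$. Choose a nontrivial character of $\F_q/W_i'$, and inflate it to a character $\psi$ of $S_i$ trivial on $H\cap S_i$. For any maximal unipotent subgroup $N$, the image of $N\cap S_i$ is an $\F_q$-line on which $a^2=\Nm b$. This line projects onto $\F_q$, so $\psi$ is nontrivial on $N\cap S_i$.

Let $f$ be the function on $\SL_2(k)$ supported on $HS_i$ with $f(hs)=\psi(s)$. Then $\int_Nf(gu)\,du=0$ for all $g$ and all $N$. So the left translates of $f$ span a sum of supercuspidal representations, in which $f$ is fixed by $H$. This is a contradiction.

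Thus $W_i'=\F_q$ for all $i$. Since $\zeta$ has odd order, its centralizer in the pro-$2$ group $H\cap S_i$ maps onto $W_i'$. That centralizer lies in $T$, so $T\subset H$. Finally, the subgroups of order $q+1$ in $H\cap TS_1$ are conjugate in that group, so the Frattini argument gives $w\in H$ inverting $\zeta$. Such a $w$ has $\alpha=0$.
\end{proof}

For an open subgroup of $S_0$ containing $T$, we call $i\ge1$ \defi{full} if $W_i=S_i/S_{i+1}$; otherwise $W_i$ has index $q^2$. By \eqref{eq:cocycle}, we have $\ord(c(g)-c(g'))=\ord c(g^{-1}g')$ for $g,g'\in TS_1$. Together with \eqref{eq:TS}, this shows that
\begin{equation}\label{eq:full}
i\text{ is full}\iff\ord(c(g)-c(g'))=i\text{ for some }g,g'\in H\cap TS_1.
\end{equation}
Fullness propagates as follows.
\begin{enumerate}
\item[(i)] If $e\ge2$ and $i$ is full, then $i+2$ is full. Indeed, take $t\in T$ with $\ord(t-1)=1$; then $\ord(t^2-1)=2$ and $c(tg)=t^2c(g)$.
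\item[(ii)] If $e=1$ and $i\ge2$ is full, then $i+1$ is full, since squaring maps $S_i/S_{i+1}$ onto $S_{i+1}/S_{i+2}$.
\end{enumerate}

\begin{lemma}\label{lem:pattern}
There is $r\ge0$ with $2r+1\le e$ such that the integers that are not full for $H$ are exactly $2,4,\dots,2r$.
\end{lemma}

\begin{proof}
If $\lambda^2\equiv1\pmod{\pp^i}$, then $\operatorname{diag}(\lambda,\lambda^{-1})$ is scalar modulo $\pp^i$, so it lies in $TS_i$ by \eqref{eq:TS}. In particular $A(HS_2)\supset1+\pp$. By Corollary~\ref{cor:criterion}, $n(HS_2)\le\frac12(q-1)q=n(HS_1)$. So $1$ is full.

Let $r\ge0$ be maximal such that $2r\le e+1$ and none of $2,4,\dots,2r$ is full, and put $H'=HS_{2r+1}$. The odd integers below $2r$ are full, by (i) if $e\geq2$ and trivially if $e=1$. Hence $n(H')=\frac12(q-1)q^{2r+1}$. Since $r\le e$, every $\lambda\in1+\pp^{r+1}$ has $\lambda^2\equiv1\pmod{\pp^{2r+1}}$, so $A(H')\supset1+\pp^{r+1}$. As $H'$ is lacking, \eqref{eq:nstar} forces equality. Then \eqref{eq:index} gives
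\[
[\OO:\Lambda(H')]=\tfrac12q\cdot q^{r}.
\]
The image of $\Lambda(H')$ in $\F_q$ has order at most $2$, because the image of $H$ modulo $\pp$ has order $2(q+1)$. Moreover $\Lambda(H')$ has no element of valuation $2,4,\dots,2r$. These restrictions already account for the whole index, so $\Lambda(H')$ has elements of valuations $0$ and $1$. Their doubles have valuations $e$ and $e+1$. One of these is even, so it exceeds $2r$, and therefore $2r+1\le e$.

By maximality, $2r+2$ is full. The lemma now follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:modp} and Proposition~\ref{prop:dyadic}, it remains to identify the group $H$ of Lemma~\ref{lem:pattern}. Put $j=2r+1$. Then $H\supset S_j$ and $n(H)=\frac12(q-1)q^j$. If $j=1$, then $H=H_1(\varpi_0)$, so suppose that $j\ge3$.

Since $\Nm\beta_0=-1\equiv1\pmod{\pp^j}$, we may multiply $w$ by an element of $T$ to arrange that $\beta_0\equiv1\pmod{\pp^j}$. Then $c(wgw^{-1})\equiv\overline{c(g)}\pmod{\pp^j}$. As $1$ is full, there is $g\in H\cap S_1$ with $c(g)\equiv\varpi_0\pmod{\pp^2}$. Put $i=\ord(c(g)-\overline{c(g)})\ge2$. If $i<j$, then $i$ is full by \eqref{eq:full}. Multiplying $g$ on the right by an element of $H\cap S_i$ then adds an arbitrary $\varpi_0^iy$ to $c(g)$ modulo $\pp^{i+1}$. Since $y\mapsto y-\bar y$ maps $\F_{q^2}$ onto $\F_q$, we can increase $i$ in this way. We arrive at $g$ with $c(g)\equiv\varpi\pmod{\pp^j}$ for a uniformizer $\varpi$ of $k$.

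By \eqref{eq:Hj}, the group $H\cap H_j(\varpi)$ contains $T$, $w$, $g$, and $S_j$. Every odd integer is full for it, by (i). So its index is at most $\frac12(q-1)q^j$, and therefore $H=H_j(\varpi)$.
\end{proof}

\section{Good reduction of Shimura curves}\label{sec:global}

In this section, we prove Theorem~\ref{thm:global}. Every congruence group attached to $B$ lies in the commensurator $B^\times_{>0}/F^\times$. Let $\mathcal G$ be the completion of this group with respect to the subgroups $\Gamma(U)$. By strong approximation, $\mathcal G$ contains $\widehat B^1/\{\pm1\}$ as an open normal subgroup. Congruence groups $\Gamma$ correspond to compact open subgroups $K\subset\mathcal G$ by taking closures, and we write $X_K=X_\Gamma$. The group $\mathcal G$ acts on the tower of these curves. Let $g(K)$ be the genus of $X_K$, and let $\mu(K)$ be the coarea of $\Gamma$ divided by $4\pi$. Recall that $g(K)\le\mu(K)+1$ and $\mu(K)\ge1/84$.

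Put $k=F_\pp$ and $S=B^1_\pp$. Then $S$ is a closed normal subgroup of $\mathcal G$, and the level of $K$ at $\pp$ is $H=K\cap S$. For $U^\pp$ sufficiently small, we write $Y_H=X_{\Gamma(HU^\pp)}$. Given $K$, we may take $U^\pp$ to be normal in $K$, and then $X_K=Y_H/\Delta$ with $\Delta=K/HU^\pp$.

\subsection*{Reduction and uniformization}

For a smooth projective curve $X$ over $\C_v$, let $X^\an$ be its Berkovich analytification. For $y\in X^\an$, let $g(y)$ be the genus of the residue curve if $y$ has type $2$, and $0$ otherwise. By semistable reduction,
\[
g(X)=\dim H^1(X^\an,\Q)+\sum_yg(y),
\]
and $X$ has good reduction if and only if $g(y)=g(X)$ for some $y$. A finite morphism does not increase the genus of a point, and the image of a curve with good reduction has good reduction \cite{LL}. If a finite group $\Delta$ acts on $Y$, then $(Y/\Delta)^\an=Y^\an/\Delta$. In this case the residue curve at the image of $y$ is, up to a purely inseparable map, the quotient of the residue curve at $y$ by the stabilizer of $y$.

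We use the following known results. Let $D$ be the quaternion division algebra over $k$.

\begin{enumerate}
\item[(R1)] \emph{The two towers} \cite{FGL,SW}. A connected component $\MM$ of the height $2$ Lubin--Tate space of infinite level over $\C_v$ carries commuting actions of $\SL_2(k)$ and $D^1$. For $J$ compact open in either group, $\MM\to\MM/J$ is a profinite \'etale Galois cover, with group $J$, of a smooth analytic curve. The quotient $\MM/D^1$ is Drinfeld's half-plane $\Omega\subset\PP^1$.

\item[(R2)] \emph{Uniformization} \cite{Car1,KM,Buz,Var}. Let $X_K^\sss\subset X_K^\an$ be the supersingular locus if $B$ is split at $\pp$, and all of $X_K^\an$ otherwise. These loci are compatible with pullback in the tower and with the action of $\mathcal G$. Every point of $\varprojlim X_K^\sss$ is in the image of an $S$-equivariant map from $\MM$ which induces local isomorphisms $\MM/H\to Y_H^\sss$.

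\item[(R3)] \emph{Igusa components} \cite{Car1,Car2,KM,Buz}. Suppose that $B$ is split at $\pp$. Then $Y_{S_0}$ has good reduction, and its set $Z$ of supersingular points has $(q-1)\mu(S_0U^\pp)$ elements. For $H\subset S_0$, the locus $Y_H^\sss$ is a disjoint union of copies of $\MM/H$ indexed by $Z$. Outside it, only the Igusa points can have positive genus, and they are indexed by $H\backslash\PP^1(k)$. We have
\[
H^1(Y_H^\an,\Q)\simeq\Q[H\backslash\PP^1(k)]_0\otimes\Q[Z]_0,
\]
where the subscript denotes degree zero. All of this is equivariant. If $H$ is an Iwahori subgroup, then $\MM/H$ is an annulus and both Igusa curves map radicially to the reduction of $Y_{S_0}$.

\item[(R4)] \emph{Vanishing cycles} (Deligne, Carayol \cite{Car2,Car3}; see also \cite{Wei}). For $H\subset\SL_2(k)$, the curve $\MM/H$ has a point of positive genus if and only if $H$ fixes a nonzero vector in a supercuspidal representation. Suppose that $B$ is split at $\pp$, and let $\HH_{\mathrm{sc}}$ be the supercuspidal part of the $S$-module $\HH=\varinjlim H^1(X_K(\C),\C)$. Then $\dim\HH_{\mathrm{sc}}^K=2\sum_{y\in X_K^\sss}g(y)$.

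\item[(R5)] \emph{Genus and area} \cite{Bor,FR}. Over all $F$ and $B$ together, there are finitely many conjugacy classes of congruence groups with $\mu(K)$ bounded, and $g(K)/\mu(K)\to1$ as $\mu(K)\to\infty$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:global}\textup{(a)}]
By Theorem~\ref{thm:local}, the level $H$ is lacking. By (R3) and (R4), we have $H^1(Y_H^\an,\Q)=0$, there is just one Igusa point, and no other point has positive genus. So $Y_H$ has good reduction, and so does its quotient $X_K$.
\end{proof}

\subsection*{Bounding the field and the level away from $\pp$}

We enlarge $K$ at $\pp$ as follows. If $B$ is ramified at $\pp$, let $\wt H=S$. Otherwise the compact group $K$ acts on the Bruhat--Tits tree of $S$, and it either fixes a vertex or reverses an edge; let $\wt H$ be the stabilizer in $S$ of that vertex or edge. In all cases $K$ normalizes $\wt H$, and $\wt K:=K\wt H$ has level $\wt H$. Let $\wt\Gamma$ be the corresponding congruence group.

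\begin{proposition}\label{prop:bounded}
Suppose that $X_K$ has good reduction at $v$, and that $B$ is ramified at $\pp$ or $H$ is not lacking. Then, up to conjugacy, $(\wt\Gamma,\pp)$ lies in a finite set independent of $F$, $B$, and $v$.
\end{proposition}

\begin{proof}
The curve $X_{\wt K}$ also has good reduction. If $B$ is ramified at $\pp$, all its points have genus $0$ by (R1) and (R2). So $g(\wt K)=0$, and (R5) leaves finitely many $\wt\Gamma$. Each determines $F$ and $B$, and so allows finitely many $\pp$.

Suppose that $B$ is split at $\pp$. By (R5), it suffices to bound $\mu(\wt K)$ and $q$.

First suppose that $K$ reverses an edge, one of whose ends has stabilizer $S_0$. Let $K'\subset\wt K$ be the subgroup of index $2$ fixing both ends, and put $K_0=K'S_0$. Then $\mu(\wt K)=\frac{q+1}2\mu(K_0)$. The group $\wt K$ interchanges the two Igusa points of $Y_{\wt H}$. By (R3), their image in $X_{\wt K}^\an$ has genus $g(K_0)$, and every other point has genus $0$. Therefore
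\[
g(\wt K)=g(K_0)\le\frac{2}{q+1}\mu(\wt K)+1\le\frac23\mu(\wt K)+1.
\]
This bounds $\mu(\wt K)$ by (R5), and then $\mu(K_0)\ge1/84$ bounds $q$.

Now suppose that $K$ fixes a vertex, so that we may take $\wt H=S_0$. Put $\mu=\mu(\wt K)$. The group $\Delta=K/HU^\pp=\wt K/S_0U^\pp$ acts on $Z$, and $\#Z=(q-1)\mu\,\#\Delta$. We claim that it has at most one free orbit. Suppose that it has two. Then $\Q[Z]_0$ contains the regular representation of $\Delta$. If $H$ is not transitive on $\PP^1(k)$, it follows that $H^1(X_K^\an,\Q)=H^1(Y_H^\an,\Q)^\Delta\ne0$. If $H$ is transitive, then it fixes a nonzero vector in a supercuspidal representation. Since $X_K^\an$ contains two disjoint copies of $\MM/H$, it then has two points of positive genus. Either way the reduction is bad, which proves the claim.

Hence the number $z$ of orbits satisfies $z\ge2(q-1)\mu-1$. Let $K_1\subset\wt K$ be the stabilizer of an edge at the fixed vertex. It has index $q+1$ and Iwahori level $I$, and $X_{K_1}=Y_I/\Delta$. By (R3),
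\[
2g(\wt K)+z-1=g(K_1)\le(q+1)\mu+1.
\]
Combining the two inequalities gives $2g(\wt K)+(q-3)\mu\le3$. Since $q\ge2$, this bounds $\mu$ by (R5), and then it bounds $q$.
\end{proof}

\subsection*{Bounding the level at $\pp$}

It remains to rule out good reduction deep in a fixed tower. We need three lemmas. For odd $p$ and the Lubin--Tate tower, the first is contained in Weinstein's explicit description \cite{Wei}.

\begin{lemma}\label{lem:genus}
Let $y\in\MM$. The genus of the image of $y$ in $\MM/J$ is bounded as $J$ runs over the compact open subgroups of $\SL_2(k)$ and of $D^1$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of the valued field at $y$, and let $\kappa_J$ be the same for the image of $y$ in $\MM/J$. By (R1), $\kappa$ is the union of the $\kappa_J$ along either tower. Moreover $\kappa/\kappa_J$ is normal, and its automorphism group $\Phi_J$ is the image of the stabilizer $J_y$. We may assume that $\kappa$ has transcendence degree $1$, so that every $\kappa_J$ is the function field of a curve.

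Take $J\subset\SL_2(k)$ and $J'\subset D^1$. The compositum $\kappa_J\kappa_{J'}$ is finite over both fields, so $\Phi_J\cap\Phi_{J'}$ is open in both groups. It is abelian, because the two actions commute.

The stabilizer in $J$ of the image of $y$ in $\Omega$ is open, since that image has type $2$. If $s$ lies in this stabilizer, then $sy\in D^1y$, so $s$ normalizes $J_y$. Hence the Lie algebra of $J_y$ is an ideal of the simple $\Q_p$-Lie algebra $\mathfrak{sl}_2(k)$, and $J_y$ is finite or open. In both cases its open subgroups have finite abelianization. So $\Phi_J$ is finite, and then so is $\Phi_{J'}$. Thus in either tower the extensions of residue fields are eventually purely inseparable, and the genus is eventually constant.
\end{proof}

\begin{lemma}\label{lem:lie}
Let $\hh\subsetneq\mathfrak{sl}_2(k)$ be a $\Q_p$-subalgebra whose $k$-span is $0$, a Cartan subalgebra, or $\mathfrak{sl}_2(k)$. Then there is a $\Q_p$-linear form $\phi$ on $\mathfrak{sl}_2(k)$ that vanishes on $\hh$ and vanishes on no nilpotent $k$-line.
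\end{lemma}

\begin{proof}
Call $\xi\in\mathfrak{sl}_2(k)$ elliptic if $-\det\xi$ is not a square. Then $\tr(\xi X)\ne0$ for every nonzero nilpotent $X$. So it suffices to find an elliptic $\xi$ with $\tr(\xi\hh)\ne k$, and to compose $\tr(\xi\,\cdot)$ with a nonzero linear form on $k/\tr(\xi\hh)$. Every nondegenerate plane contains an elliptic element, since a nondegenerate binary form over $k$ represents at least two square classes. If $\hh$ lies in a Cartan subalgebra, take $\xi$ in the orthogonal plane.

Suppose that $k\hh=\mathfrak{sl}_2(k)$. Every nonzero ideal of $\hh$ then spans $\mathfrak{sl}_2(k)$, so $\hh$ is simple; let $k_0$ be its centroid. The surjection $\hh\otimes_{\Q_p}k\to\mathfrak{sl}_2(k)$ factors through one simple factor. This gives an embedding $k_0\subsetneq k$ with $\hh\otimes_{k_0}k=\mathfrak{sl}_2(k)$, and the trace form is $k_0$-valued on $\hh$. If $[k:k_0]\ge3$, choose $X,Y\in\hh$ spanning a nondegenerate plane and an elliptic $\xi=aX+bY$ with $a,b\in k$. Then $\tr(\xi\hh)\subset ak_0+bk_0\ne k$. Suppose that $[k:k_0]=2$. The ternary form $-\det$ on $\hh$ represents at least three square classes of $k_0$, and only two square classes become trivial in $k$. So we can take $\xi\in\hh$.
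\end{proof}

For the rest of the section, fix $\wt K$ and $\pp$. Choose a $\wt K$-stable $\Z_p$-lattice $\mathcal L$ in the Lie algebra of $S$, so small that the groups $G_m=\exp(p^m\mathcal L)$ for $m\ge0$ are uniform pro-$p$ subgroups of $\wt H$. They are normal in $\wt K$, and $G_{m+1}$ is the Frattini subgroup of $G_m$.

\begin{lemma}\label{lem:occurs}
For $m$ sufficiently large, every irreducible smooth representation $V$ of $\wt K$ with $V^{G_m}=0$ occurs in $\HH$.
\end{lemma}

\begin{proof}
Let $1\ne\gamma\in\wt\Gamma$, and give $\wt H$ volume $1$. Applying Cauchy--Schwarz to the operator $\int_{\wt H}s\gamma s^{-1}\,ds$ gives
\[
|\tr(\gamma|V)|^2\le\dim V\int_{\wt H}\tr([s,\gamma]\,|\,V)\,ds.
\]
The reduced trace of the commutator $[s,\gamma]$ is a nonconstant function of $s$. So $(s,u)\mapsto u[s,\gamma]u^{-1}$ is a dominant morphism, and it pushes Haar measure on $\wt H\times\wt H$ forward to a measure with a density $f\in L^1(\wt H)$. The integral above equals $\tr(f|V)$. Let $f_m$ be the average of $f$ over cosets of $G_m$; it acts on $V$ by zero. Therefore
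\[
\frac{|\tr(\gamma|V)|^2}{(\dim V)^2}\le\|f-f_m\|_1,
\]
which tends to $0$ as $m\to\infty$.

Let $\gamma_1,\dots,\gamma_t$ generate the stabilizers of the inequivalent elliptic points and cusps of $\wt\Gamma$, with orders $e_i\le\infty$. Averaging over powers of $\gamma_i$ (with Fej\'er weights if $e_i=\infty$), we get $\dim V^{\gamma_i}/\dim V\to1/e_i$ uniformly in $V$. By the Chevalley--Weil formula, the multiplicity of $V$ in $\HH$ is
\[
(2g(\wt K)-2)\dim V+\sum_{i=1}^t(\dim V-\dim V^{\gamma_i})=(2\mu(\wt K)+o(1))\dim V.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tower}
There are only finitely many open subgroups $K\subset\wt K$ with $K\wt H=\wt K$ such that $X_K$ has good reduction at some place above $\pp$.
\end{proposition}

\begin{proof}
Call a closed subgroup $L\subset\wt K$ a \defi{good limit} at $v$ if $L\wt H=\wt K$, the group $L$ is not open, and $X_K$ has good reduction at $v$ for every open $K$ with $L\subset K\subset\wt K$. We show that if the proposition fails then a good limit exists, and that this is impossible.

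\emph{Step 1: existence.} Let $K^{(i)}$ be infinitely many distinct groups as in the statement, with good reduction at places $v_i$. The group $\wt K$ is topologically finitely generated, so it has finitely many open subgroups of each index. Passing to a subsequence, we may assume that for each $m$ the groups $K^{(i)}G_m$ are eventually equal to one group $K_m$. We may also assume that $v_i\to v$ in the profinite set of places above $\pp$. Each $X_{K_m}$ is defined over a number field, so it has good reduction at $v$.

Put $L=\bigcap_mK_m$, so that $LG_m=K_m$. If $L$ were open, then $K_m=K_{m+1}$ for some $m$. For large $i$ we would have $K^{(i)}G_{m+1}\supset G_m$, hence $K^{(i)}\supset G_m$ by the Frattini property. Then $K^{(i)}=K_m$ for all large $i$, which is absurd. So $L$ is a good limit.

\emph{Step 2: if $L$ is any good limit, then $B$ is split at $\pp$ and $\HH_{\mathrm{sc}}^L=0$.} The groups $K_m=LG_m$ are open, and their genus tends to infinity by (R5). For large $m$, let $y_m$ be the unique point of positive genus on $X_{K_m}^\an$. A preimage of $y_m$ has positive genus, so $y_{m+1}$ maps to $y_m$. If these points were in the loci $X_{K_m}^\sss$, then by (R2) they would be the images of a single point of $\MM$, contrary to Lemma~\ref{lem:genus}. So $B$ is split at $\pp$, and $X_{K_m}^\sss$ has no point of positive genus. Now apply (R4).

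\emph{Step 3: choice of $L$.} The Lie algebra $\hh$ of $L\cap S$ is a proper subalgebra of $\mathfrak{sl}_2(k)$, since $L$ is not open. We claim that $L$ can be chosen so that Lemma~\ref{lem:lie} applies to $\hh$. If it does not apply, then $k\hh$ is a nilpotent line or a Borel subalgebra, so $L$ fixes an end of the tree. Then $L$ reverses no edge, and so $\wt H$ is the stabilizer in $S$ of a vertex $x_0$ fixed by $\wt K$. Choose an apartment $(x_n)_{n\in\Z}$ such that $L$ fixes $x_n$ for all $n\ge0$. The subgroup of $\wt K$ fixing $x_{-2n},\dots,x_{2n}$ is $S$-conjugate to the one fixing $x_0,\dots,x_{4n}$, which contains $L$. So its curve has good reduction. Also, $\wt H$ is transitive on the oriented apartments through $x_0$. Hence the pointwise stabilizer of the apartment in $\wt K$ is a good limit, and for it $\hh$ is a Cartan subalgebra.

\emph{Step 4: contradiction.} Let $\phi$ be as in Lemma~\ref{lem:lie}, scaled so that $\phi(\mathcal L)\subset\Z_p$. By compactness of $\PP^1(k)$, there is $l$ such that $\phi(\mathcal L\cap\mathfrak n)\not\subset p^l\Z_p$ for every nilpotent line $\mathfrak n$. Fix a faithful character $\theta$ of $\Z/p^l\Z$. For large $m$, the formula
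\[
\psi(\exp(p^mX))=\theta(\phi(X))\qquad(X\in\mathcal L)
\]
defines a character of $G_m$. It is trivial on $L\cap G_m=\exp(\hh\cap p^m\mathcal L)$, and nontrivial on $N\cap G_m$ for every maximal unipotent subgroup $N\subset S$.

Thus $\psi$ occurs in $C^\infty(L\backslash\wt K)$, so there is an irreducible representation $V$ of $\wt K$ that contains $\psi$ and has $V^L\ne0$. Its restriction to $G_m$ is a sum of conjugates of $\psi$, so $V^{N\cap G_m}=0$ for every $N$. By Lemma~\ref{lem:occurs}, $V$ embeds in $\HH$ for large $m$. Its image vanishes in every Jacquet module of $\HH$, so it lies in $\HH_{\mathrm{sc}}$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}\textup{(b)}]
Suppose that the converse of (a) fails for $\Gamma$ at $v$. By Theorem~\ref{thm:local}, the hypotheses of Proposition~\ref{prop:bounded} hold, so there are finitely many possibilities for $(\wt\Gamma,\pp)$ up to conjugacy. For each of them, Proposition~\ref{prop:tower} leaves finitely many $\Gamma$.
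\end{proof}

\section{Table}

Table~\ref{table:levels} lists the lacking groups with the invariants computed in Section~\ref{sec:local}. The third column is the degree of $Y_H\to Y_{S_0}$. An Igusa point has the upper triangular subgroup of $S_0$ as decomposition group and its unipotent radical as inertia group. So the last two columns are the separable and inseparable degrees of the reduction of this map. In each exotic case we obtain an \'etale cover of projective curves, both with good reduction, whose reduction is inseparable.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c||c|c|c}
$H$ & condition on $k$ & $[S_0:H]$ & $[\OO^\times:A(H)]$ & $[\OO:\Lambda(H)]$\\ \hline\hline
$\SL_2(\OO)$ & none & $1$ & $1$ & $1$\\ \hline
preimage of $\SL_2(\F_5)$ & $q=9$ & $6$ & $2$ & $3$\\ \hline
$H_{2r+1}(\varpi)$ & $p=2$, $2r+1\le e$ & $\frac12(q-1)q^{2r+1}$ & $(q-1)q^r$ & $\frac12q^{r+1}$
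\end{tabular}
\medskip
\caption{The lacking subgroups of $\SL_2(k)$.}\label{table:levels}
\end{table}

\end{document}
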